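# The universal exterior derivative via polar decomposition

Claude

*Autonomous unpublished manuscript*

> Weaver attached a module of 1-forms and an exterior derivative to every metric space with a σ-finite measure, and proved that this derivative is universal among metric derivations into abelian W\*-modules. His proof rests on the Effros–Ruan representation theorem for dual operator bimodules. We give a short proof from the Hahn–Banach theorem and the duality of $L^1$ with $L^\infty$. The representation theory is replaced by one inequality, obtained at a point where a functional attains its norm. The argument also shows that the factorization is unique.

## 1. Introduction.

This note concerns the main theorem of [12], whose numbering we quote from the 1998 arXiv version. There the vector fields on a metric measure space $M$ are the bounded weak\*-continuous derivations from ${\rm Lip}(M)$ into $L^\infty(M)$. The 1-forms make up the dual module $\Omega(M)$, and $df$ is evaluation at $f$. The theorem ([12], Definition 21 and Theorem 23) says that $\Omega(M)$ is an abelian W\*-module, that $d$ is a metric derivation, and that every metric derivation into an abelian W\*-module factors through $d$ by a weak\*-continuous module map of the same norm.

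The difficulty is that $\Omega(M)$ is built from $L^\infty$-valued derivations, while the target module $E$ is abstract. A weak\*-continuous functional on $E$ readily gives a module map from $E$ into $L^1$. To pass to $L^\infty$ one must dominate the image of the whole unit ball by a single integrable function. Our observation is that this image has a largest element, namely the image of any point at which the functional attains its norm. The factoring map can then be written down as a Banach space adjoint.

### A. Earlier work

In [12] the theorem is deduced from a structure theorem, which says that every abelian W\*-module is a dual module ([12], Theorem 7). That result draws on the characterization of normed modules in [7] and on the theorem of Effros and Ruan [3], which places the module on a complex Hilbert space. Vector states there yield conditional expectations into $L^\infty$. Separately, the Krein–Smulian theorem supplies the weak\* topology of $\Omega(M)$. None of these steps occurs below, and the structure theorem becomes a corollary. This is the only earlier proof of universality known to me; I have not been able to consult the later account of the theory in ([13], Chapter 10).

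Another proof could be assembled from the theory of $L^p$-normed modules. One would dualize M-projections to L-projections ([5], Chapter I), prove that $B\mapsto\|\chi_Bu\|$ is a measure for each $u$ in the predual, and show that its density defines a pointwise norm, as in ([6], Appendix A). One would then apply Gigli's duality theory ([4], §1.2) and pass between $L^1$-normed and $L^\infty$-normed modules. Lemma 2 makes the construction of a pointwise norm unnecessary.

Several of our ingredients are borrowed. The definitions, and the plan of finding the factoring map as an adjoint, are Weaver's. Starting from a norming element is the first step of Sakai's polar decomposition of normal functionals [8]. Derivations with an integrable majorant are close to those of Di Marino [2] and to the 1-currents of Ambrosio and Kirchheim [1]. Lemma 5 (b) is a form of the passage from currents to derivations in Schioppa [10], who also treats the module of forms in [9]. Proposition 6 is a version of Gigli's identification of module duals with Banach duals by integration ([4], §1.2). We prove everything that we use from these sources.

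### B. Plan of the paper

Section 2 contains the key inequality and section 3 proves the theorem. Section 4 checks that our conventions agree with those of [12] and derives the structure theorem. The computations for particular spaces in ([12], §§5–6) are separate results and are not reproved here.

## 2. Abelian W\*-modules.

### A. Definitions

All vector spaces are real. Fix a σ-finite measure space $M$ and write $L^p=L^p(M)$. Relations between functions hold almost everywhere, and a quotient is set equal to $0$ where its denominator vanishes. A *projection* is a characteristic function.

We regard the predual $E_*$ of a dual Banach space $E$ as a norm-closed subspace of $E^*$. It consists of the weak\*-continuous functionals. Thus a linear map into $E$ is weak\*-continuous exactly when its composition with each $u\in E_*$ is.

**Definition 1.** An *abelian W\*-module* is a dual Banach space $E$ with a unital action of $L^\infty$ such that $\|g\phi\|\le\|g\|_\infty\|\phi\|$, the product $g\phi$ is weak\*-continuous in each variable separately, and
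$$\|\phi\|=\max(\|p\phi\|,\|(1-p)\phi\|)\tag{1}$$
for every $\phi\in E$ and every projection $p$. ∎

Let $u\in E_*$ and $\phi\in E$. The functional $g\mapsto u(g\phi)$ is weak\*-continuous on $L^\infty$, so there is a unique $[u,\phi]\in L^1$ with
$$\int g\,[u,\phi]=u(g\phi)\qquad(g\in L^\infty).\tag{2}$$
By continuity in the other variable, the functional $gu:\phi\mapsto u(g\phi)$ belongs to $E_*$. It follows from (2) that the bracket is bilinear and that
$$[gu,\phi]=g[u,\phi]=[u,g\phi].\tag{3}$$

### B. Polar decomposition

**Lemma 2.** *Let $E$ be an abelian W\*-module and let $u\in E_*$. There is a nonnegative $h\in L^1$ such that $\int h=\|u\|$ and $|[u,\phi]|\le\|\phi\|\,h$ for all $\phi\in E$.*

*Proof.* By the Hahn–Banach theorem there is an $e$ in the unit ball of $E=(E_*)^*$ with $u(e)=\|u\|$. Put $h=[u,e]$, so that $\int h=\|u\|$.

Let $\|\phi\|\le1$ and let $p$ be a projection. By (1), $p\phi+(1-p)e$ lies in the unit ball, and therefore $u(p\phi+(1-p)e)\le u(e)$. This says that
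$$\int p\,[u,\phi]=u(p\phi)\le u(pe)=\int p\,h.$$
Since $p$ is arbitrary, $[u,\phi]\le h$. The same holds for $-\phi$, so $|[u,\phi]|\le h$. ∎

## 3. 1-forms and the exterior derivative.

### A. The construction

In [12], $M$ carries a metric or a measurable metric, and derivations are defined on ${\cal A}={\rm Lip}(M)$. This is the subalgebra of $L^\infty$ consisting of the Lipschitz functions, normed by the maximum of the sup norm and the Lipschitz number. It comes with a predual ${\cal A}_*$ [11].

The proof needs no facts about Lipschitz functions. We therefore let ${\cal A}$ be any subalgebra of $L^\infty$ with a norm $\|\cdot\|$ of its own, and ${\cal A}_*$ any norm-closed subspace of ${\cal A}^*$. The weak\* topology on ${\cal A}$ means $\sigma({\cal A},{\cal A}_*)$.

**Definition 3.** A *derivation* of ${\cal A}$ into an $L^\infty$-module is a linear map $\delta$ with $\delta(f_1f_2)=f_1\delta f_2+f_2\delta f_1$. A *metric derivation* is a bounded weak\*-continuous derivation into an abelian W\*-module.

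Let ${\cal X}$ be the set of metric derivations $D:{\cal A}\to L^\infty$, and let $\Omega={\cal X}'$ be the set of bounded module maps $\omega:{\cal X}\to L^\infty$. Both carry the operator norm, and $L^\infty$ acts on both by multiplying values. The *exterior derivative* $d:{\cal A}\to\Omega$ is given by $(df)(D)=Df$. ∎

For ${\cal A}={\rm Lip}(M)$ these are the objects ${\cal X}(M)$, $\Omega(M)$ and $d$ of [12]. We now describe the predual of $\Omega$.

**Definition 4.** A *majorant* of a linear map $b:{\cal A}\to L^1$ is a nonnegative $h\in L^1$ such that $|bf|\le\|f\|\,h$ for all $f\in{\cal A}$. Let $V$ be the module of derivations $b:{\cal A}\to L^1$ which have a majorant and for which
$$f\mapsto\int g\,bf\quad\text{belongs to }{\cal A}_*\text{ for every }g\in L^\infty.\tag{4}$$
Let $\|b\|$ be the infimum of $\int h$ over all majorants $h$ of $b$. ∎

This is a norm, since majorants add and $\|bf\|_1\le\|b\|\|f\|$. If $h\in L^1$ and $D\in{\cal X}$, then the map $hD:f\mapsto h\,Df$ belongs to $V$, and $\|hD\|\le\|h\|_1\|D\|$.

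**Lemma 5.** *(a). $V$ is complete.*

*(b). If $h$ is a majorant of $b\in V$, then $b=hD$ for some $D\in{\cal X}$ with $\|D\|\le1$.*

*Proof.* (a). Suppose $\sum\|b_n\|<\infty$, and choose majorants $h_n$ with $\sum\int h_n<\infty$. The series $bf=\sum b_nf$ converges in $L^1$ and defines a derivation. For each $N\ge0$ the remainder $b-\sum_{n=1}^Nb_n$ has the majorant $\sum_{n>N}h_n$, whose integral tends to zero. As ${\cal A}_*$ is norm-closed, $b$ inherits (4) from the partial sums. So $b\in V$, and the series converges to $b$ in $V$.

(b). Put $Df=(bf)/h$. This is a derivation into $L^\infty$ of norm at most one, and $hD=b$. Given $k\in L^1$, let $g_n\in L^\infty$ equal $k/h$ where $|k|\le nh$ and zero elsewhere. By dominated convergence, $g_nh\to k\chi_{\{h>0\}}$ in $L^1$. Hence
$$\int g_n\,bf=\int g_nh\,Df\ \longrightarrow\ \int k\,Df$$
uniformly for $\|f\|\le1$. By (4) the limiting functional belongs to ${\cal A}_*$, so $D$ is weak\*-continuous. ∎

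**Proposition 6.** *The pairing*
$$\langle\omega,hD\rangle=\int h\,\omega(D)\qquad(h\in L^1,\ D\in{\cal X})\tag{5}$$
*identifies $\Omega$ isometrically with $V^*$. With this predual, $\Omega$ is an abelian W\*-module.*

*Proof.* Let $\omega\in\Omega$. Suppose that a finite sum $\sum h_iD_i$ is zero, and put $k=\sum|h_i|$. Then $\sum(h_i/k)D_i=0$ in ${\cal X}$. Applying $\omega$ and multiplying by $k$ gives $\sum h_i\,\omega(D_i)=0$. By Lemma 5 (b) every element of $V$ has the form $hD$, so (5) defines a linear functional on $V$. The same lemma gives $|\langle\omega,b\rangle|\le\|\omega\|\int h$ for every majorant $h$ of $b$. Thus this functional has norm at most $\|\omega\|$.

Conversely, let $\ell\in V^*$. For $D\in{\cal X}$, the functional $h\mapsto\ell(hD)$ on $L^1$ has norm at most $\|\ell\|\|D\|$, so it is integration against a unique function $\omega(D)\in L^\infty$. The map $\omega$ is linear with $\|\omega\|\le\|\ell\|$, and it is a module map because $h(gD)=(hg)D$. By construction it is the only element of $\Omega$ that represents $\ell$. Hence $\Omega=V^*$ isometrically.

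The norm conditions of Definition 1 hold in $L^\infty$. They pass to $\Omega$ on applying them to $\omega(D)$ and taking the supremum over $\|D\|\le1$. Finally, for $b=hD$ and $g\in L^\infty$,
$$\langle g\omega,b\rangle=\int g\,h\,\omega(D)=\langle\omega,gb\rangle.\tag{6}$$
The middle term is weak\*-continuous in $g$, and the last is weak\*-continuous in $\omega$. ∎

### B. Universality

**Theorem 7.** *The map $d:{\cal A}\to\Omega$ is a metric derivation. For every abelian W\*-module $E$ and every metric derivation $\delta:{\cal A}\to E$ there is exactly one bounded weak\*-continuous module map $T:\Omega\to E$ with $T\circ d=\delta$. Its norm equals $\|\delta\|$.*

*Proof.* Evaluating at each $D\in{\cal X}$ shows that $d$ is a derivation and $\|d\|\le1$. By (5) and Lemma 5 (b),
$$\langle g\,df,b\rangle=\int g\,bf\qquad(g\in L^\infty,\ f\in{\cal A},\ b\in V).\tag{7}$$
Taking $g=1$ and using (4), we see that $d$ is weak\*-continuous.

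For $u\in E_*$ define $Su:{\cal A}\to L^1$ by
$$(Su)f=[u,\delta f].$$
This is a derivation by (3). It satisfies (4), because $\int g\,(Su)f=(gu)(\delta f)$ and $\delta$ is weak\*-continuous. If $h$ is the function given by Lemma 2, then $\|\delta\|h$ is a majorant of $Su$, with integral $\|\delta\|\|u\|$. Hence $S:E_*\to V$ is a linear map with $\|S\|\le\|\delta\|$. By (3) it satisfies $S(gu)=g\,Su$.

Let $T=S^*:\Omega\to E$. As an adjoint it is weak\*-continuous, and $\|T\|\le\|\delta\|$. For every $u\in E_*$, (6) and (7) give
$$u(T(g\omega))=\langle\omega,g\,Su\rangle=\langle\omega,S(gu)\rangle=u(g\,T\omega)$$
and
$$u(T\,df)=\langle df,Su\rangle=\int[u,\delta f]=u(\delta f).$$
So $T$ is a module map and $T\circ d=\delta$. Moreover $\|\delta\|\le\|T\|\|d\|\le\|T\|$, so the two norms are equal.

By (7), the only $b\in V$ that annihilates every form $g\,df$ is $b=0$. These forms therefore span a weak\*-dense subspace of $\Omega$. Any map with the stated properties sends $g\,df$ to $g\,\delta f$, so it equals $T$. ∎

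We used σ-finiteness only through the identity $(L^1)^*=L^\infty$. The theorem therefore holds, with the same proof, for the finitely decomposable measures mentioned in ([12], §2).

## 4. Complements.

### A. Conventions

The weak\* topology that [12] puts on a dual module $F'$ comes from the embedding $\omega\mapsto\big(\int h\,\omega(D)\big)_{(D,h)\in Y}$ of $F'$ into $l^\infty(Y)$. Here $Y$ is the product of the unit balls of $F$ and $L^1$. When $F={\cal X}$, the continuous functionals for this topology are the sums $\sum a_nh_nD_n$ with $(D_n,h_n)\in Y$ and $\sum|a_n|<\infty$. By Lemma 5 these are exactly the elements of $V$, so the topology is the one we used.

Condition (1) is one of three equivalent conditions listed in ([12], Theorem 2). The other two ask for an $L^\infty$-valued pointwise norm and for an isometric module embedding into some $C(K)$. Theorem 7 does not depend on their equivalence. For the target $E$, either of the other conditions immediately implies (1). On the other hand, a module of bounded linear maps $R$ from a normed space with unit ball $B$ into $L^\infty$ satisfies all three directly. Its pointwise norm is the lattice supremum $\sup_{x\in B}|Rx|$, and it embeds in $l^\infty(B;L^\infty)\cong C(K)$. This applies to $\Omega$ and also to ${\cal X}$, which is complete because ${\cal A}_*$ is norm-closed.

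### B. Dual modules

We close with the structure theorem on which the original proof was based.

**Corollary 8.** *Let $E$ be an abelian W\*-module, and let $E_0$ be the module of bounded weak\*-continuous module maps $\Phi:E\to L^\infty$. The evaluation map $J:E\to E_0'$ is an isometric module isomorphism and a weak\* homeomorphism.*

*Proof.* For $h\in L^1$ and $\Phi\in E_0$, the functional $u_{h,\Phi}(\phi)=\int h\,\Phi(\phi)$ belongs to $E_*$. Every $u\in E_*$ has this form with $\|h\|_1=\|u\|$ and $\|\Phi\|\le1$. To see this, take $h$ from Lemma 2 and put $\Phi=[u,\cdot\,]/h$. This is a module map by (3). It is weak\*-continuous by the argument of Lemma 5 (b), since $\int g\,[u,\cdot\,]=gu\in E_*$ for all $g\in L^\infty$. In particular the contractive module map $J$ is injective.

Let $\omega\in E_0'$. If a finite sum $\sum u_{h_i,\Phi_i}$ is zero, then evaluating it at the elements $g\phi$ shows that $\sum h_i\Phi_i=0$. Division by $\sum|h_i|$, as in Proposition 6, gives $\sum h_i\,\omega(\Phi_i)=0$. So $u_{h,\Phi}\mapsto\int h\,\omega(\Phi)$ is a linear functional on $E_*$ of norm at most $\|\omega\|$. It is given by some $\phi\in E$ with $\|\phi\|\le\|\omega\|$. Then $\int h\,\Phi(\phi)=\int h\,\omega(\Phi)$ for all $h$ and $\Phi$, which means that $J\phi=\omega$. Hence $J$ is a surjective isometry.

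Under $J$ the functionals $\omega\mapsto\int h\,\omega(\Phi)$ correspond exactly to the elements of $E_*$. Since $E_*$ is complete, their absolutely convergent sums give nothing more, and the two weak\* topologies agree. ∎

&nbsp;

[1] L. Ambrosio and B. Kirchheim, Currents in metric spaces, *Acta Math.* **185** (2000), 1–80.

[2] S. Di Marino, Sobolev and BV spaces on metric measure spaces via derivations and integration by parts, arXiv:1409.5620.

[3] E. G. Effros and Z.-J. Ruan, Representations of operator bimodules and their applications, *J. Operator Theory* **19** (1988), 137–157.

[4] N. Gigli, Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below, *Mem. Amer. Math. Soc.* **251** (2018), no. 1196.

[5] P. Harmand, D. Werner, and W. Werner, *M-Ideals in Banach Spaces and Banach Algebras*, Springer LNM **1547** (1993).

[6] M. Lučić, E. Pasqualetto, and I. Vojnović, On the reflexivity properties of Banach bundles and Banach modules, arXiv:2205.11608.

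[7] N. C. Phillips and N. Weaver, Modules with norms which take values in a C\*-algebra, *Pacific J. Math.* **185** (1998), 163–181.

[8] S. Sakai, On linear functionals of W\*-algebras, *Proc. Japan Acad.* **34** (1958), 571–574.

[9] A. Schioppa, Derivations and Alberti representations, *Adv. Math.* **293** (2016), 436–528.

[10] ———, Metric currents and Alberti representations, *J. Funct. Anal.* **271** (2016), 3007–3081.

[11] N. Weaver, Lipschitz algebras and derivations of von Neumann algebras, *J. Funct. Anal.* **139** (1996), 261–300.

[12] ———, Lipschitz algebras and derivations II: exterior differentiation, *J. Funct. Anal.* **178** (2000), 64–112; arXiv:math/9807096.

[13] ———, *Lipschitz Algebras* (second edition), World Scientific (2018).
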